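\documentclass[a4paper]{article}
\usepackage{amsmath, amssymb, amsthm, mathtools}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\Eq}{Eq}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\hh}{\widehat{h}}
\newcommand{\tD}{\widetilde{\Delta}}

\title{The integral cobordism class of the multiple points of immersions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a multiple point formula without denominators for generic immersions
of even codimension. If the normal bundle is stably complex, it gives the
bordism class of the manifold of $k$-tuple points in the target, with all its
torsion. It therefore gives the Stiefel--Whitney numbers, in addition to the
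signature and Pontrjagin numbers computed by Braun. For an arbitrary oriented
normal bundle it gives the class up to $2$-primary torsion. Examples show that
this torsion is not determined by the homotopy class and the normal bundle of
the immersion.
\end{abstract}

\section{Introduction}

Throughout, $f\colon M\looparrowright N$ is a generic (self-transverse)
immersion of closed smooth manifolds, of even codimension $d>0$, with oriented
normal bundle $\nu$.

\paragraph{Aims}
The ordered and unordered manifolds of $k$-tuple points are
\begin{align*}
\tD_k(f)&=\{(x_1,\dots,x_k): f(x_1)=\dots=f(x_k),\ x_i\ne x_j\text{ for }i\ne j\},\\
\Delta_k(f)&=\tD_k(f)/S_k .
\end{align*}
Braun \cite{B} found formulas for the signature and the Pontrjagin and Chern
numbers of $\Delta_k(f)$, extending those of Sz\H ucs \cite{Sz} for Euclidean
targets; see also Braun and Lippner \cite{BL}. Braun computes on $\tD_k(f)$
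and divides by $k!$. The division loses torsion, and for $k\ge2$ it loses every
Stiefel--Whitney number.

We remove this loss. When $\nu$ is stably complex, Theorem~\ref{th:main} gives
the exact complex cobordism class of the map $\Delta_k(f)\to N$ for every $k$.
For general $\nu$ it gives the oriented class, including its odd torsion.
Theorem~\ref{th:sharp} shows that the data in Braun's formulas cannot
determine the $2$-torsion.

\paragraph{Special cases}
The normal bundle is stably complex if $d=2$, which is the setting of
Hirzebruch's virtual signature formula. It is also stably complex if $M$ and
$N$ are almost complex or stably parallelizable. In these cases, for $N$
oriented, we obtain the whole oriented cobordism class of $\Delta_k(f)$. If
$\nu$ is a complex bundle, the answer depends only on the single class
$[f]\in MU^d(N)$.

\paragraph{Earlier work}
The recursion of Herbert and Ronga \cite{He,Ro} was extended to cobordism
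theories by Eccles and Grant \cite{EG1}. It produces the class of a $k$-fold
cover of $\Delta_k(f)$. Salikhov's formulas in oriented bordism \cite{Sa} are
for $k!$ times the class of $\Delta_k(f)$. For Euclidean targets,
Asadi-Golmankhaneh and Eccles \cite{AE} read the Stiefel--Whitney numbers from
a Hurewicz image in $H_*(QMO(d))$, which must first be found by other means.

The closest result to Theorem~\ref{th:equivariant} is the equivariant double
point identity in \cite[\S5]{EG2}. It is the case $k=2$, $x=1$ of
\eqref{eq:target}. The last step there replaces the transfer of $1$ along a
double cover by $2$. This is valid in ordinary cohomology but not in $MU$, and
our method depends on the difference.

In algebraic cobordism, Vishik's symmetric operations \cite{V} come from
dividing by the corresponding transfer class for a group of prime order, and
Ohmoto \cite{O} proves the existence of multiple point formulas with rational
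coefficients for singular maps. Corollary~\ref{cor:dep}(a) is close in spirit
to Kashiwabara's description of $BP^*(QX)$ \cite{K}. Abouzaid and Bai
\cite{AB} take quotients in geometric equivariant bordism by resolving
singularities.

\paragraph{The main idea}
We follow Braun in applying the clean intersection formula and solving a
recursion over equivalence relations, but we keep the action of $S_k$
throughout. His constant $(-1)^{k-1}(k-1)!$ becomes a virtual $S_k$-set, as in
Joyal's logarithm of species \cite{J}. Division by $k!$ is then replaced by
Strickland's $K(n)$-local integration over $BS_k$ \cite{St}, which Ganter
\cite{G} used to define symmetric powers. This integration sends the Borel
class of a free action to the class of its quotient, and all the $K(n)$
together detect complex cobordism.

\section{Main results}

\subsection{Notation}

\paragraph{Cohomology classes}
We treat two cases together:
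\begin{itemize}
\item[(U)] $h=MU$, and a complex structure on $\nu\oplus\C^a$ is given for
some $a\ge0$;
\item[(SO)] $h=MSO$.
\end{itemize}
For a finite group $G$ put $h_G^*(X)=h^*((X\times EG)/G)$.

If $V$ is a real representation of $G$, then $\nu\otimes V$ has a Thom class in
$h^*_G$. In case (SO) this is because $d$ is even. In case (U) it is the
quotient of the Thom classes of the complex bundles $(\nu\oplus\C^a)\otimes V$
and $\C^a\otimes V$. The same rule applies to cartesian products of such
bundles, with $G$ allowed to permute the factors. These Thom classes are
multiplicative under direct sums in $V$. We use them for all Euler classes
$e(-)$ and Gysin maps $(-)_!$.

\paragraph{Sums and products over $G$-sets}
Let $T$ be a finite $G$-set and $X\to T$ a $G$-map with fibres $X_\tau$. A
class in $h^*_G(X)$ amounts to a family $y_\tau\in h^*_{G_\tau}(X_\tau)$
compatible with conjugation.

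If $X=T\times Y$, then $\sum_{\tau\in T}y_\tau\in h_G^*(Y)$ denotes the
transfer along $T\times Y\to Y$. Thus it is the sum of $\tr_{G_\tau}^G y_\tau$
over representatives of the orbits. We write $[T]=\sum_{\tau\in T}1$.

If the $y_\tau$ have even degrees, then
$\bigtimes_{\tau\in T}y_\tau\in h^*_G(\prod X_\tau)$ denotes their norm. For
one orbit, with $l$ elements and stabilizer $H$, this is the pull-back of tom
Dieck's $l$th external power of $y_\tau$ along $G\to H\wr S_l$. For several
orbits we take the cross product. If $X=T\times Y$, the restriction of the norm
to the diagonal $Y$ is written $\prod_{\tau\in T}y_\tau$. A special case, for
$Y$ with trivial action, is the power operation
\[
P_l\colon h_H^{2j}(Y)\to h^{2jl}_{H\wr S_l}(Y).
\]

We use the standard properties of these operations
\cite{tD}, \cite[Chapter VIII]{BMMS}. Norms are natural, multiplicative and
associative, and vanish if one $y_\tau$ does. They take Thom classes to Thom
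classes. Hence they preserve Euler classes and commute with Gysin maps; in
particular they distribute over sums.

\emph{Sums and products indexed by $G$-sets always have this meaning below.}

\paragraph{Equivalence relations}
Let $\Eq(\Theta)$ be the lattice of equivalence relations on a nonempty finite
set $\Theta$, with least element $0$ (equality) and greatest element $1$. Put
$\Eq(k)=\Eq(\{1,\dots,k\})$. A relation is identified with its set of classes.
Let $C_s(\alpha)$ be the set of chains $0=\alpha_0<\dots<\alpha_s=\alpha$, and
let $\rho_\Theta=\R^\Theta/\R$ be the reduced permutation representation of
$S_\Theta$. Define
\begin{align*}
A_\Theta&=\sum_{s\ge0}(-1)^s[C_s(1)]\in h^0(BS_\Theta),&
A_\alpha&=\prod_{\Theta\in\alpha}A_\Theta,\\
e_\Theta&=e(\nu\otimes\rho_\Theta)\in h^*_{S_\Theta}(M),&
e_\alpha&=\bigtimes_{\Theta\in\alpha}e_\Theta .
\end{align*}
The classes $A_\alpha$ and $e_\alpha$ are equivariant for the stabilizer of
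$\alpha$. For $\Theta=\{1,\dots,i\}$ we write $A_i$, $e_i$ and $\rho_i$. Thus
$A_1=1$, $A_2=-1$ and $A_3=[S_3/S_2]-1$.

\paragraph{Maps}
Let $\Delta^\alpha\colon M^{\times\alpha}\to M^{\times k}$ be the inclusion of
the tuples that are constant on the classes of $\alpha$. Let $\alpha'$ be
$\alpha$ without the class containing the index $1$. We write
$\delta_\alpha\colon N\to N^{\times\alpha}$ for the diagonal, and
$\Gamma_\alpha\colon M\to M\times N^{\times\alpha'}$ for
$x\mapsto(x,f(x),\dots,f(x))$.

The manifold $\tD_k(f)$ has an inclusion $i_k$ into $M^{\times k}$, a first
projection $j_k$ to $M$, and a map $q_k=fj_k$ to $N$. The last induces an
immersion $g_k\colon\Delta_k(f)\to N$. The normal bundle of $q_k$ is
$i_k^*\nu^{\times k}$. Since $S_k$ acts freely, its equivariant Thom class is a
Thom class for $g_k$. We want to compute
\[
[\Delta_k(f)]=g_{k!}(1)\in h^{kd}(N).
\]
Put $[\Delta_0(f)]=1$ and $[f]=f_!(1)$. If $N$ is oriented, the image of
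$[\Delta_k(f)]$ in $MSO^*(N)$ is Poincar\'e dual to the class of $g_k$ in the
oriented bordism group $\Omega_*(N)$.

\paragraph{Integration over a finite group}
Let $L=L_{K(n)}$ be localization at the Morava $K$-theory of height $n\ge1$ at
a prime $p$. We identify pointed spaces with their suspension spectra. Let
\[
b_G\colon BG_+\wedge BG_+\to S^0
\]
be the transfer of $1$ along the covering $(EG\times EG)/G\to BG\times BG$. We
use the following theorem \cite[\S8]{St}, a form of the Tate vanishing theorem
of \cite{GS,HSa}:
\begin{equation}\label{eq:duality}
\text{the adjoint } L(BG_+)\to F(BG_+,LS^0)\text{ of }b_G\text{ is an equivalence.}
\end{equation}
So there is a unique $\zeta_G\in\pi_0L(BG_+)$ whose slant product with $b_G$ is
$1\in(LS^0)^0(BG)$. If $E$ is $K(n)$-local, every map $Y_+\wedge BG_+\to E$
extends uniquely to $Y_+\wedge L(BG_+)$. Composing with $1\wedge\zeta_G$
defines
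\[
\int_G\colon E^*(Y\times BG)\to E^*(Y).
\]
Finally let $\hh=\prod_{p,n}L_{K(n)}h$. Taking all $p$ and $n$ together, we get
$\int_G\colon h_G^*(Y)\to\hh^*(Y)$ for every $Y$ with trivial action.

\subsection{The general formula}

\begin{theorem}\label{th:main}
The ring homomorphism $h^*(N)\to\hh^*(N)$ is injective in case \textup{(U)}. In
case \textup{(SO)} its kernel consists of $2$-primary torsion. In both cases
the following identity holds in $\hh^*(N)[[t]]$:
\begin{equation}\label{eq:main}
\sum_{k=0}^\infty[\Delta_k(f)]\,t^k
=\prod_{i=1}^\infty\left(1+\sum_{l=1}^\infty t^{il}
\int_{S_i\wr S_l}P_l\bigl(A_i\,f_!(e_i)\bigr)\right).
\end{equation}
\end{theorem}

The immersion enters the right-hand side only through the classes $f_!(e_i)$.
The theorem comes from the following refinement of \cite[Theorem~2]{B}.

\begin{theorem}\label{th:equivariant}
Let $G$ be a subgroup of $S_k$ and $x\in h_G^*(M^{\times k})$. Then in
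$h_G^*(N)$
\begin{equation}\label{eq:target}
q_{k!}i_k^*x=\Phi_k(x)\coloneqq\sum_{\alpha\in\Eq(k)}
A_\alpha\,\delta_\alpha^*f^{\times\alpha}_!
\bigl(e_\alpha\,\Delta^{\alpha*}x\bigr).
\end{equation}
If $G$ fixes the index $1$, then in $h^*_G(M)$
\begin{equation}\label{eq:source}
j_{k!}i_k^*x=\sum_{\alpha\in\Eq(k)}
A_\alpha\,\Gamma_\alpha^*(1\times f^{\times\alpha'})_!
\bigl(e_\alpha\,\Delta^{\alpha*}x\bigr).
\end{equation}
Let $\bar x\in h^*(\tD_k(f)/G)$ correspond to $i_k^*x$. Applying $\int_G$ to
these formulas gives the Gysin images of $\bar x$ in $\hh^*(N)$ and $\hh^*(M)$,
respectively.
\end{theorem}

To state the formula for Stiefel--Whitney numbers, take $h=MU$, $p=2$ and $n$
with $2^{n+1}-2>\dim N$. For $0\le j\le\dim N$, the maps from connective Morava
$K$-theory
\[
K(n)^j(N)\longleftarrow k(n)^j(N)\longrightarrow H^j(N;\F_2)
\]
are isomorphisms for dimension reasons. The standard orientation
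$MU\to k(n)\to K(n)$ factors through $L_{K(n)}MU$. So the usual map
$MU^j(N)\to H^j(N;\F_2)$ extends to a map $r\colon\hh^j(N)\to H^j(N;\F_2)$.

Let $J=(j_1,\dots,j_m)$ have sum $\dim\Delta_k(f)$. For a total class $y$ write
$y_J=y_{j_1}\cdots y_{j_m}$, where $y_j$ is the part of degree $j$. With
variables $c_i$ of degree $2i$, expand
\[
\bigl(w(N)\,(1+c_1+c_2+\cdots)^{-1}\bigr)_J=\sum_I u_I\,c_I ,
\]
where the $c_I$ are monomials and $u_I\in H^*(N;\F_2)$.

\begin{corollary}\label{cor:SW}
In case \textup{(U)}, the Stiefel--Whitney numbers of $\Delta_k(f)$ are
\begin{equation}\label{eq:SW}
w_J[\Delta_k(f)]=\sum_I\left\langle u_I\cdot
r\int_{S_k}\Phi_k\bigl(c_I(\nu^{\times k})\bigr),[N]\right\rangle,
\end{equation}
where $c_I(\nu^{\times k})\in MU^*_{S_k}(M^{\times k})$ is the monomial in the
Conner--Floyd Chern classes.
\end{corollary}

\begin{corollary}\label{cor:dep}
\textup{(a)} Among generic immersions into $N$ with complex normal bundle, the
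class $[\Delta_k(f)]\in MU^{kd}(N)$ depends only on $[f]\in MU^d(N)$.

\textup{(b)} If $M$ and $N$ are oriented, the class of $\Delta_k(f)$ in
$\Omega_*(N)$, modulo $2$-primary torsion, depends only on the class of
$(f,\nu)$ in $\Omega_*(N\times BSO(d))$.
\end{corollary}

The exception at the prime $2$ is necessary for every $k\ge2$ and every even
codimension.

\begin{theorem}\label{th:sharp}
Let $k\ge2$ and let $d\ge2$ be even. Let $D$ be a closed oriented manifold with
an orientation-reversing involution. There are homotopic generic immersions
$f_0,f_1\colon M\looparrowright N$ of closed oriented manifolds, with trivial
normal bundles of rank $d$, such that $\Delta_k(f_0)$ is empty and
$\Delta_k(f_1)$ is oriented cobordant to $D$.
\end{theorem}

For example, let $D$ be the Dold manifold
$(S^1\times\C P^2)/((z,w)\sim(-z,\bar w))$, with the involution induced by
$z\mapsto\bar z$. It has $w_2w_3[D]=1$. Its square gives examples in which $M$
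and $N$ have even dimension. Thus the Stiefel--Whitney numbers of $\Delta_k(f)$
cannot be expressed through characteristic classes and the maps $f^*$, $f_!$ in
ordinary cohomology or oriented cobordism. The Gysin map in $MU$ carries more
information, because it depends on the isomorphism $TM\oplus\nu\cong f^*TN$.

If $\nu$ has no stably complex structure, our formulas do not determine the
$2$-primary torsion.

\subsection{Special cases}\label{sec:special}

\paragraph{Forgetting the action}
The proof of \eqref{eq:target} and \eqref{eq:source} also applies to integral
cohomology. For $G=1$ the class $e_i$ becomes $e(\nu)^{i-1}$, and $A_i$ becomes
the M\"obius number $(-1)^{i-1}(i-1)!$ of $\Eq(i)$. The two formulas are then
those of \cite[Theorem~2]{B}. If each $\int_G$ in \eqref{eq:main} is replaced by
$1/|G|$ times restriction to the trivial group, the right-hand side becomes the
rational expression
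\[
\exp\sum_{i\ge1}\frac{(-1)^{i-1}}{i}\,f_!\bigl(e(\nu)^{i-1}\bigr)\,t^i .
\]

\paragraph{Double points}
The coefficient of $t^2$ in \eqref{eq:main} is
\[
[\Delta_2(f)]=\int_{S_2}\bigl(P_2[f]-f_!(e_2)\bigr).
\]
The operator in \eqref{eq:SW} is also simple for $k=2$. Let $z$ be the Euler
class of $\rho_2\otimes\C$. Then $K(n)^*(N\times BS_2)$ is free over
$K(n)^*(N)$ on $1,z,\dots,z^{2^n-1}$, and in degrees from $0$ to $\dim N$
\begin{equation}\label{eq:coefficient}
r\int_{S_2}\Phi_2(x)=\text{the coefficient of }v_nz^{2^n-1}\text{ in }\Phi_2(x).
\end{equation}

\paragraph{Odd torsion}
Odd torsion does occur in $[\Delta_k(f)]$. Let $Y=S^{2p-1}/(\Z/p)$ be a lens
space. Let $f\colon S^{2p-1}\looparrowright Y\times S^2$ have as components the
covering map and a generic function to $\C\subset S^2$. Then $\Delta_p(f)$ is
the zero set of a section of $\rho_p\otimes\C$ over $Y$. The Euler class of this
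bundle is $(p-1)!\,y^{p-1}$, where $y$ generates $H^2(Y;\Z)$. So $\Delta_p(f)$
represents an integral homology class of order $p$.

\section{Outline of the proof}

Section~\ref{sec:topology} derives an equivariant recursion from the clean
intersection formula. Section~\ref{sec:solve} solves it by M\"obius inversion,
with transfers in place of sums. Section~\ref{sec:division} shows that $\int_G$
computes quotients of free actions and that $\hh$ detects $h$. The remaining
deductions and the examples are in Section~\ref{sec:finish}.

\section{From topology to a recursion}\label{sec:topology}

\paragraph{Clean intersections}
We need the equivariant form of the formula of Quillen
\cite[Proposition~3.3]{Q} and Ronga \cite[Proposition~2.2]{Ro}. The usual proof
applies, and we recall it.

\begin{lemma}\label{lem:clean}
Let $u\colon X\to Y$ be an equivariant immersion of closed $G$-manifolds, and
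let $v\colon Y'\to Y$ be the inclusion of a closed invariant submanifold.
Suppose that $X'=u^{-1}(Y')$ is a submanifold with $TX'=(du)^{-1}(TY')$. Let
$u'\colon X'\to Y'$ be the restriction of $u$, and let $\eta$ be the cokernel of
the inclusion of normal bundles $\nu_{u'}\to\nu_u|_{X'}$. Suppose that these
bundles have Thom classes in $h_G^*$, that of $\nu_u|_{X'}$ being the product of
the other two. Then
\[
v^*u_!(y)=u'_!\bigl(e(\eta)\,y|_{X'}\bigr)\qquad(y\in h_G^*(X)).
\]
\end{lemma}

\begin{proof}
Embed $X$ equivariantly in a complex representation $V$. Then $X$ is a
submanifold of $Y\times V$, and $u_!$ is induced by the collapse map from
$Y_+\wedge S^V$ to the Thom space of $\nu_u\oplus V$. Restrict this map to
$Y'_+\wedge S^V$. The preimage of the zero section is $X'$, and the derivative
normal to $X'$ is the injection $\nu_{u'}\oplus V\to\nu_u\oplus V$.

Shrink to an invariant tubular neighbourhood of $X'$ and deform the map to its
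derivative. This gives a $G$-homotopy to the collapse map of $X'$ followed by
the inclusion of Thom spaces. On Borel constructions, the inclusion pulls the
Thom class back to $e(\eta)$ times the Thom class.
\end{proof}

\paragraph{Main argument}
Fix $G$ and $x$ as in Theorem~\ref{th:equivariant}. For $\beta\in\Eq(k)$, let
$M_\beta\subseteq M^{\times\beta}$ consist of the tuples of distinct points with
a common image, and let $q_\beta\colon M_\beta\to N$ give that image. Genericity
says that the natural map $q_\beta^*TN\to\nu^{\times\beta}|_{M_\beta}$ is onto.
Its kernel is $TM_\beta$, so $q_\beta$ has normal bundle $\nu^{\times\beta}$.
Define two families of classes on $N$, indexed by the $G$-set $\Eq(k)$:
\[
R_\alpha=\delta_\alpha^*f_!^{\times\alpha}\bigl(e_\alpha\Delta^{\alpha*}x\bigr),
\qquad
F_\beta=q_{\beta!}\bigl((e_\beta\Delta^{\beta*}x)|_{M_\beta}\bigr).
\]
The class we want is $F_0=q_{k!}i_k^*x$.

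Apply Lemma~\ref{lem:clean} to the group $G_\alpha$, with $u=f^{\times\alpha}$
and $v=\delta_\alpha$. The preimage of the diagonal is the disjoint union of the
$M_\beta$ with $\beta\ge\alpha$. Each is open and closed in it, because $f$ is
locally injective. A tangent vector $(v_\Theta)_{\Theta\in\alpha}$ at a point of
$M_\beta$ maps into the tangent space of the diagonal exactly when all the
$df(v_\Theta)$ agree. Since $df$ is injective, components based at the same
point of $M$ then agree, so the vector is tangent to $M_\beta$. Thus the
intersection is clean.

Over $M_\beta$ we have diagonal inclusions
\[
\nu^{\times\beta}\subseteq\nu^{\times\alpha}\subseteq\nu^{\times k}.
\]
The first is the inclusion of normal bundles in the lemma, so
$\eta=\nu^{\times\alpha}/\nu^{\times\beta}$. The classes $e_\alpha$ and $e_\beta$
are the Euler classes of $\nu^{\times k}/\nu^{\times\alpha}$ and
$\nu^{\times k}/\nu^{\times\beta}$. On each factor of $M^{\times\beta}$, the
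inclusions are obtained by tensoring $\nu$ with inclusions of real
representations. Hence the Thom classes multiply, and $e(\eta)e_\alpha=e_\beta$
on $M_\beta$. The lemma gives
\begin{equation}\label{eq:recursion}
R_\alpha=\sum_{\beta\ge\alpha}F_\beta\qquad\text{in }h^*_{G_\alpha}(N).
\end{equation}

\paragraph{The version in the source}
Suppose that $G$ fixes the index $1$. Replace $f^{\times\alpha}$ by
$1\times f^{\times\alpha'}$, $\delta_\alpha$ by $\Gamma_\alpha$, and $q_\beta$ by
the first projection $M_\beta\to M$. The intersection and its tangent spaces are
unchanged. The two normal bundles are now $\nu^{\times\alpha'}$ and
$\nu^{\times\beta'}$. They are the subbundles of $\nu^{\times\alpha}$ and
$\nu^{\times\beta}$ on which the first coordinate vanishes, and the inclusions
induce an isomorphism
\[
\nu^{\times\alpha'}/\nu^{\times\beta'}\cong\nu^{\times\alpha}/\nu^{\times\beta}.
\]
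It again comes from maps of representations, so it preserves Thom classes. Thus
\eqref{eq:recursion} holds in $h^*_{G_\alpha}(M)$ for the new families, and now
$F_0=j_{k!}i_k^*x$.

\section{The inversion identity}\label{sec:solve}

\begin{lemma}\label{lem:mobius}
Let $\beta\in\Eq(k)$ have stabilizer $W\subseteq S_k$. Then in $h^0(BW)$
\begin{equation}\label{eq:mobius}
\sum_{\alpha\le\beta}A_\alpha=
\begin{cases}1&\text{if }\beta=0,\\0&\text{otherwise.}\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
Put $\mu_\alpha=\sum_s(-1)^s[C_s(\alpha)]$, so that $\mu_0=1$. For $\beta>0$ the
set $C_0(\beta)$ is empty, and
$C_{s+1}(\beta)=\coprod_{\alpha<\beta}C_s(\alpha)$ as $W$-sets. Hence
\eqref{eq:mobius} holds with $\mu$ in place of $A$. It remains to prove
$A_\beta=\mu_\beta$, which we do by induction on $k$.

For $\beta=1$ this is the definition. If $\beta\ne1$, every class of $\beta$ has
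fewer than $k$ elements. The interval $[0,\beta]$ is
$\prod_{\Theta\in\beta}\Eq(\Theta)$, so associativity and distributivity of
norms give
\[
\sum_{\alpha\le\beta}A_\alpha
=\prod_{\Theta\in\beta}\ \sum_{\gamma\in\Eq(\Theta)}A_\gamma .
\]
By the induction hypothesis, the inner sum is $1$ if $|\Theta|=1$ and $0$
otherwise. So $A$ and $\mu$ both satisfy \eqref{eq:mobius} for all $\beta\ne1$.
These equations determine the value at $\beta$ from the values below it.
Therefore $A_\beta=\mu_\beta$.
\end{proof}

\paragraph{Solving the recursion}
Restrict \eqref{eq:mobius} to $G$. By \eqref{eq:recursion}, the projection
formula and the transitivity of transfers,
\[
\sum_\alpha A_\alpha R_\alpha
=\sum_{(\alpha,\beta):\,\alpha\le\beta}A_\alpha F_\beta
=\sum_\beta\Bigl(\sum_{\alpha\le\beta}A_\alpha\Bigr)F_\beta=F_0 .
\]
This proves \eqref{eq:target} and \eqref{eq:source}.

\section{Division by a finite group}\label{sec:division}

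\subsection{Quotients of free actions}

The operator $\int_G$ is a slant product in the variable $BG$. It therefore
commutes with stable maps in the other variable and with multiplication by
classes coming from that variable. In particular it commutes with pull-backs
and Gysin maps between manifolds with trivial action. It also commutes with
maps of $K(n)$-local spectra.

Parts (b) and (c) of the next lemma are standard properties of Strickland's
construction.

\begin{lemma}\label{lem:integral}
Let $Y$ be a closed manifold with trivial action.
\begin{enumerate}
\item[(a)] Let $g\colon Q\to Y$ be an immersion of a closed manifold, with a
Thom class for its normal bundle, and let $\pi\colon X\to Q$ be a principal
$G$-bundle. For $y\in h^*(Q)$, the class $(g\pi)_!\pi^*y\in h_G^*(Y)$ satisfies
\[
\int_G(g\pi)_!\pi^*y=g_!y\qquad\text{in }\hh^*(Y).
\]
\item[(b)] If $H\subseteq G$, then $\int_G\tr_H^G=\int_H$.
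\item[(c)] If $u\in h_G^*(Y)$ and $v\in h_H^*(Y)$, then
$\int_{G\times H}uv=\int_Gu\cdot\int_Hv$.
\end{enumerate}
\end{lemma}

\begin{proof}
We work with one factor of $\hh$ at a time.

(a) Let $\kappa\colon Q\to BG$ classify $\pi$. The Borel construction of $\pi$
is the covering $(X\times EG)/G\to Q\times BG$. It is the pull-back of the
covering defining $b_G$ along $\kappa\times1$. Hence
$\pi_!\pi^*y=y\cdot(\kappa\times1)^*b_G$, and
\[
\int_G(g\pi)_!\pi^*y=g_!\Bigl(y\cdot\kappa^*\!\int_Gb_G\Bigr)=g_!y,
\]
because $\int_Gb_G=1$ by the definition of $\zeta_G$.

(b) Let $\tau\colon BG_+\to BH_+$ be the stable transfer, and let
$\iota\colon BH_+\to BG_+$ be induced by the inclusion. Both $b_H(1\wedge\tau)$
and $b_G(\iota\wedge1)$ are the transfer of $1$ along the covering of
$BH\times BG$ with fibre $(H\times G)/H$, where $H$ is embedded diagonally. So
the slant product of $b_H$ with $\tau\zeta_G$ is $\iota^*1=1$. By
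\eqref{eq:duality}, $\tau\zeta_G=\zeta_H$.

(c) We have $b_{G\times H}=b_G\wedge b_H$ after reordering the factors. So
$\zeta_{G\times H}=\zeta_G\wedge\zeta_H$, again by \eqref{eq:duality}.
\end{proof}

Part (a), applied to $X=\tD_k(f)$ and $y=\bar x$, completes the proof of
Theorem~\ref{th:equivariant}.

\subsection{Detecting torsion}

The next lemma is closely related to Hovey's splitting theorem for $BP$
\cite{Ho}. We deduce it from three standard facts.
\begin{enumerate}
\item The spectra $MU_{(p)}$, and $MSO_{(p)}$ for odd $p$, are wedges of
suspensions of $BP$ \cite{BP}.
\item For a finite complex $Y$, the comodule $BP^*(Y)$ has a finite filtration
by subcomodules whose quotients are shifts of the $BP_*/I_m$. Here
$0\le m<\infty$, $I_m=(p,v_1,\dots,v_{m-1})$ and $I_0=0$ \cite{L}.
\item The completed Johnson--Wilson spectrum $E$, with
\[
E_*=\Z_{(p)}[v_1,\dots,v_n,v_n^{-1}]^\wedge_{I_n},
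\]
is $K(n)$-local and Landweber exact \cite{HSt,L}. Thus $E_*\otimes_{BP_*}-$ is
exact on comodules and takes $BP^*(Y)$ to $E^*(Y)$.
\end{enumerate}

\begin{lemma}\label{lem:detect}
Let $Y$ be a finite complex and $0\ne y\in h^j(Y)$. If $h=MSO$, assume that $y$
is not $2$-primary torsion. Then the image of $y$ in $\hh^j(Y)$ is nonzero.
\end{lemma}

\begin{proof}
Choose a prime $p$, odd if $h=MSO$, such that $y$ survives localization at $p$.
By fact~1, some map from $h$ to a suspension of $BP$ takes $y$ to a nonzero
$y'\in BP^*(Y)$. Let $B$ be the first stage of the filtration in fact~2 that
contains $y'$. The image of $y'$ in the corresponding quotient $BP_*/I_m$ is a
nonzero polynomial in finitely many $v_i$.

Choose $n\ge\max(m,1)$ so that no $v_i$ with $i>n$ occurs in this polynomial.
It then remains nonzero in $E_*/I_m$. Hence $1\otimes y'$ is nonzero in
$E_*\otimes_{BP_*}B$, which injects into $E^*(Y)$ by fact~3. We have found a map
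from $h$ to a suspension of $E$ that detects $y$. As $E$ is $K(n)$-local, this
map factors through $L_{K(n)}h$.
\end{proof}

\section{Completing the computation}\label{sec:finish}

\subsection{Proof of Theorem~\ref{th:main}}

The assertions about the kernel follow from Lemma~\ref{lem:detect}. Take $G=S_k$
and $x=1$ in Theorem~\ref{th:equivariant}. Norms commute with Gysin maps, so
$\delta_\alpha^*f_!^{\times\alpha}(e_\alpha)=\prod_{\Theta\in\alpha}f_!(e_\Theta)$.
Therefore
\[
[\Delta_k(f)]=\int_{S_k}\ \sum_{\alpha\in\Eq(k)}\ \prod_{\Theta\in\alpha}
A_\Theta f_!(e_\Theta).
\]
The orbits of $\Eq(k)$ correspond to sequences $(l_i)$ with $\sum il_i=k$, where
$l_i$ is the number of classes with $i$ elements. The stabilizer is
$W=\prod_iS_i\wr S_{l_i}$, and the orbit contributes
$\tr_W^{S_k}\prod_iP_{l_i}(A_if_!(e_i))$ to the sum. By
Lemma~\ref{lem:integral}(b) and (c),
\[
[\Delta_k(f)]=\sum_{\sum il_i=k}\ \prod_{i=1}^k
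\int_{S_i\wr S_{l_i}}P_{l_i}\bigl(A_if_!(e_i)\bigr),
\]
where the factors with $l_i=0$ are $1$. This is the coefficient of $t^k$ in
\eqref{eq:main}.\qed

\subsection{Proof of the corollaries}

\paragraph{Corollary~\ref{cor:SW}}
The stably complex bundle $\nu^{\times k}$ induces the normal bundle $\nu_k$ of
$g_k$. The total Stiefel--Whitney class of $\nu_k$ is the mod~$2$ reduction of
its total Chern class. So $w(\Delta_k(f))=g_k^*w(N)\,c(\nu_k)^{-1}$, and
\[
w_J[\Delta_k(f)]=\sum_I\langle u_I\,g_{k!}c_I(\nu_k),[N]\rangle .
\]
The map $MU\to H\F_2$ preserves Chern classes and Gysin maps. By
Theorem~\ref{th:equivariant}, the mod~$2$ class $g_{k!}c_I(\nu_k)$ is therefore
$r\int_{S_k}\Phi_k(c_I(\nu^{\times k}))$. Its degree is at most
$kd+\dim\Delta_k(f)=\dim N$, so $r$ is defined.\qed

\paragraph{Corollary~\ref{cor:dep}}
By Theorem~\ref{th:main}, it is enough to show that the given data determine the
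classes $f_!(e_i)$.

(a) Classify $\nu$ by a map to a finite complex Grassmannian $Z$ that depends
only on $d$ and $\dim N$. The $MU^*(BS_i)$-module $MU^*(Z\times BS_i)$ is spanned
by finitely many monomials in the Chern classes. Hence
$e_i=\sum_Ia_{i,I}c_I(\nu)$, with $a_{i,I}\in MU^*(BS_i)$ independent of $f$.
Thus $f_!(e_i)=\sum_Ia_{i,I}f_!c_I(\nu)$. Each $f_!c_I(\nu)$ is the value on
$[f]$ of the Landweber--Novikov operation associated with $c_I$ \cite{Q}.

(b) A bordism in $N\times BSO(d)$ gives an oriented map
$F\colon X\to N\times[0,1]$ and an oriented rank $d$ bundle $\xi$ on $X$ that
extends the two normal bundles. The class $F_!\,e(\xi\otimes\rho_i)$ on
$N\times[0,1]\times BS_i$ restricts at the two ends to the two classes
$f_!(e_i)$. So they are equal.\qed

\subsection{Proof of Theorem~\ref{th:sharp}}

First let $k=2$. Let $M$ be the quotient of $\widetilde M=S^d\times D$ by the
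product of the antipodal map and the given involution. Both reverse orientation,
so $M$ is oriented. Let $\pi\colon\widetilde M\to M$ be the double cover and
$\lambda$ the associated real line bundle. Put $N=M\times(\R^d\cup\{\infty\})$.

Let $f_0$ and $f_\infty$ be the inclusions of $M\times\{0\}$ and
$M\times\{\infty\}$. Frame them so that they represent the same class
$\sigma\in MU^d(N)$. Here and below a framing identifies a normal bundle with
$\R^d=\C^{d/2}$, and so makes it a complex bundle.

\paragraph{An auxiliary immersion}
Writing $s=(s_0,\dots,s_d)\in S^d$, define
\[
f'\colon\widetilde M\looparrowright N,\qquad
f'(s,y)=\bigl(\pi(s,y),(s_1,\dots,s_d)\bigr).
\]
This is a framed immersion, regularly homotopic to $f_0\pi$, so
$[f']=\pi_!(1)\sigma$. Over each point of $M$ it has two sheets, whose last
coordinates differ by $2(s_1,\dots,s_d)$. They meet transversally where
$s=(\pm1,0,\dots,0)$. Hence $f'$ is generic and $\Delta_2(f')\cong D$. The
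orientation is immaterial, since $D\cong-D$.

\paragraph{The immersion $f_1$}
The bundle $f_0^*TN=TM\oplus\R^d$ has rank greater than $\dim M$. Its tensor
product with $\lambda$ therefore has a nowhere zero section, so the bundle
contains a copy of $\lambda$. Let $\phi$ be the reflection that is $-1$ on
$\lambda$ and $1$ on its orthogonal complement.

By Hirsch's theorem \cite{Hi}, a monomorphism of tangent bundles in positive
codimension is homotopic through monomorphisms to the differential of an
immersion. Applied to $\phi|_{TM}$, it gives an immersion
$f_1\colon M\looparrowright M\times\R^d\subset N$ homotopic to $f_0$. We may take
$f_1$ generic. Its normal bundle is framed by transporting $\phi|_{\R^d}$ along
the homotopy.

As a stably framed map, $f_1$ is homotopic to $f_0$ with its framing twisted by
$\phi$. So $[f_1]=u\sigma$, where $u\in MU^0(M)$ is the class of the identity of
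$M$ with the stable framing given by the automorphism $-1$ of $\lambda$.

To compute $u$, consider the fibrewise self-map $v\mapsto(|v|^2-1)v$ of
$\lambda$. It is properly homotopic to the identity, so its framed zero set
represents $1\in MU^0(M)$. This zero set consists of the zero section, where the
derivative is $-1$, and the sphere bundle $\widetilde M$, where the derivative is
positive. Hence $u+\pi_!(1)=1$.

Now reverse one vector of the framing of $f_1$, which changes the sign of
$[f_1]$. We obtain
\[
[f_1\sqcup f_\infty]=(\pi_!(1)-1)\sigma+\sigma=[f'] .
\]
The map $f_\infty$ is an embedding that misses the image of $f_1$. So by
Corollary~\ref{cor:dep}(a), the manifold
$\Delta_2(f_1)=\Delta_2(f_1\sqcup f_\infty)$ is oriented cobordant to $D$. Since
$f_0$ is an embedding, this settles the case $k=2$.

\paragraph{Larger $k$}
Suppose that $f_0$ and $f_1$ have the required properties for $k$. Let $f_j^+$ be
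the disjoint union of $f_j\times1\colon M\times S^d\to N\times S^d$ and the
inclusion of $N\times\{\mathrm{pt}\}$. These are homotopic generic immersions
with trivial normal bundles, and
\[
\Delta_{k+1}(f_j^+)=\Delta_k(f_j)\sqcup\bigl(\Delta_{k+1}(f_j)\times S^d\bigr).
\]
This is empty for $j=0$. For $j=1$ it is cobordant to $D$, because the second
part bounds.\qed

\subsection{The double point formula modulo $2$}

It remains to prove \eqref{eq:coefficient}. Write the image of $\Phi_2(x)$ in
$K(n)^*(N\times BS_2)$ as $\sum_{i<2^n}a_iz^i$. Its integral is
$\sum a_i\int_{S_2}z^i$. The coefficient group $K(n)^{2i}$ vanishes for
$0<i<2^n-1$, so only the first and last terms can contribute.

The class $a_0$ is obtained from $q_{2!}i_2^*x$ by forgetting the action. In
$H^*(N;\F_2)$ it equals $2g_{2!}\bar x=0$.

For the last term, the transfer of $1$ from the trivial group to $S_2$ is
$[2](z)/z$, where $[2](z)$ is the $2$-series of the formal group law
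\cite[\S4]{Q}. In $K(n)$ this is $v_nz^{2^n-1}$. Its integral is $1$ by
Lemma~\ref{lem:integral}(b), which proves \eqref{eq:coefficient}.

\end{document}
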